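\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\begin{document}
\title[Semigroup of representations and Weyl's formula]
{Weight polytopes, semigroup of representations and Weyl's character formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaveh and Khovanskii showed that the representations of a connected reductive
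group, taken without multiplicities and multiplied by tensor product, form a
semigroup whose Grothendieck semigroup consists of the integral polytopes
invariant under the Weyl group. Their proof rests on the
Parthasarathy--Ranga Rao--Varadarajan (PRV) conjecture, proved by Kumar and
Mathieu. We give a short proof which needs only the pigeonhole principle,
basic highest weight theory and Weyl's character formula. The idea is to
translate the spectrum of an auxiliary representation far into the positive
Weyl chamber, where tensor product becomes addition of finite sets.
\end{abstract}

\maketitle

\section{Introduction}
Let $S$ be a commutative semigroup. Elements $a, b \in S$ are called
{\it analogous}, written $a \sim b$, if they become equal after the addition of
some $c \in S$. The quotient $\Gr(S) = S/\!\sim$ is the {\it Grothendieck
semigroup} of $S$. To identify $\Gr(S)$ with a given semigroup $H$ which has
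cancelation, one needs a surjective homomorphism $\rho: S \to H$ and, for each
pair with $\rho(a) = \rho(b)$, an element $c$ with $a + c = b + c$. The
difficulty usually lies in finding $c$. In this note we show that for the
second of the following two semigroups $c$ can be obtained, by a translation,
from the element which works for the first.\\

\noindent{\bf Example 1:} Take for $S$ the finite nonempty subsets of $\Z^n$,
added elementwise, and for $\rho$ the convex hull. If two sets have the same
convex hull $\Delta$, then the set $B$ of integral points in a large enough
multiple of $\Delta$ serves as $c$ (Section \ref{sec-sets}).\\

\noindent{\bf Example 2:} Let $G$ be a complex connected reductive group with
weight lattice $\Z^n$ and Weyl group $W$. The {\it spectrum} of a
representation is the set of highest weights of its irreducible summands. Take
for $S$ the semigroup $\cR_{\Spec}(G)$ of representations under tensor product,
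those with equal spectra being identified. Take for $\rho(\pi)$ the
{\it weight polytope} $\Delta_W(\pi)$, the convex hull of the $W$-orbits of
the points of the spectrum. The main theorem of Kaveh and Khovanskii \cite{KK}
says that $\rho$ identifies $\Gr(\cR_{\Spec}(G))$ with the semigroup $\cP_W$ of
$W$-invariant integral polytopes. This is Theorem \ref{th-main} below.

Our proof is the following. Given $\Delta \in \cP_W$, take $B$ as in Example 1,
choose a weight $\gamma$ far from all the walls of the positive Weyl chamber,
and put
$$\sigma = \bigoplus_{b \in B} V_{\gamma + b}.$$
If $\pi$ has weight polytope $\Delta$ and set of weights $\chi(\pi)$, then by
Weyl's character formula the spectrum of $\pi \otimes \sigma$ is
$\gamma + B + \chi(\pi)$. By Example 1 this set depends only on $\Delta$. So
$\sigma$ serves as $c$ (Sections \ref{sec-weights} and \ref{sec-main}).\\

In Section \ref{sec-moment} we restate the theorem in terms of moment polytopes
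and draw two corollaries. That section is not needed for the main theorem.

The proof in \cite[Section 7]{KK} also starts from Example 1, but it uses the
dominant points of $B$ itself as the spectrum of the auxiliary representation.
These points reach the walls of the chamber, where tensor products are hard to
decompose, and the required summands are supplied by the PRV conjecture. The
conjecture is a theorem of Kumar \cite{Kumar} and Mathieu \cite{Mathieu}; later
proofs use the path model \cite{Littelmann} or geometric invariant theory
\cite{MPR}. It is also the main tool in two closely related results on tensor
powers, due to Kaveh \cite{Kaveh} and to Kazhdan, Larsen and Varshavsky
\cite[Section 2]{KLV}. For Schur polynomials, a special case of Corollary
\ref{cor-inclusion} is derived from the Pieri rule by Fritz
\cite[Section 3]{Fritz}.

Both ingredients of our proof are old. Example 1 is due to Khovanskii (see
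\cite{Khovanskii} and \cite[Section 5]{KK}). The decomposition of a tensor
product far from the walls is the easiest case of the formula of Brauer
\cite{Brauer} and Klimyk \cite{Klimyk} (see also
\cite[Section 24, Exercises]{Humphreys}). Each takes a few lines, and we prove
both. The routine part of the argument, that $\rho$ is a surjective
homomorphism, goes as in \cite{KK}. Our contribution is the translation by
$\gamma$, which joins the two ingredients and makes the PRV theorem
unnecessary. To our knowledge it has not been used for this purpose before.

\section{Finite sets and their convex hulls} \label{sec-sets}
A convex polytope in $\R^n$ is {\it integral} if its vertices belong to $\Z^n$.
For $X \subset \R^n$ we write $X_\Z = X \cap \Z^n$. Sums of sets are
elementwise (Minkowski) sums.

Fix an inner product on $\R^n$. The {\it support function} of a nonempty
compact set $X$ is $h_X(\xi) = \max_{x \in X} (\xi, x)$. It determines
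$\conv(X)$, is determined by $\conv(X)$, and satisfies $h_{X+Y} = h_X + h_Y$.
This gives:

\begin{Prop} \label{prop-convex}
1) For finite nonempty sets $A, B \subset \R^n$ one has
$\conv(A+B) = \conv(A) + \conv(B)$.
2) If $\Delta_1 + \Delta = \Delta_2 + \Delta$ for convex polytopes
$\Delta_1, \Delta_2, \Delta$, then $\Delta_1 = \Delta_2$.
\end{Prop}

The next statement is the content of Example 1.

\begin{Prop} \label{prop-pigeonhole}
Let $\Delta$ be an integral polytope with $r$ vertices. Then every finite set
$A \subset \Z^n$ with $\conv(A) = \Delta$ satisfies
$$A + (r\Delta)_\Z = ((r+1)\Delta)_\Z.$$
\end{Prop}
\begin{proof}
The left side lies in the right side because $\Delta + r\Delta = (r+1)\Delta$.
Conversely, let $x \in ((r+1)\Delta)_\Z$. The vertices $v_1, \ldots, v_r$ of
$\Delta$ belong to $A$, and $x = \sum t_i v_i$ with $t_i \geq 0$ and
$\sum t_i = r+1$. Some $t_j$ is at least $1$. Then $x - v_j$ is an integral
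point and a nonnegative combination of the $v_i$ with sum of coefficients $r$.
Hence $x - v_j \in (r\Delta)_\Z$.
\end{proof}

\section{Weights and tensor products far from the walls} \label{sec-weights}
Let $G$ be a complex connected reductive algebraic group, $\Z^n$ the character
lattice of a maximal torus, and $W$ the Weyl group. We take the inner product
on $\R^n$ to be $W$-invariant and fix a system of positive roots. The positive
Weyl chamber
$$C = \{ x \in \R^n \mid (x, \alpha) \geq 0 \textup{ for all positive roots } \alpha \}$$
meets every $W$-orbit. Let $\delta$ be half the sum of the positive roots. Then
$2\delta \in \Z^n$, and $(\delta, \alpha) > 0$ for every positive root $\alpha$.

All representations are algebraic, finite dimensional and nonzero. We denote by
$\chi(\pi) \subset \Z^n$ the set of weights of a representation $\pi$, by
$m_\pi(\mu)$ the multiplicity of a weight $\mu$, and by
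$\ch \pi = \sum_\mu m_\pi(\mu) e^\mu$ the character, regarded as an element of
the group ring of $\frac{1}{2}\Z^n$. This ring is an integral domain. We use
the following textbook facts (see \cite{GW, Humphreys}) and no other
representation theory.
\begin{enumerate}
\item[(a)] Every representation is a direct sum of irreducible ones, and these
are the $V_\lambda$, $\lambda \in C_\Z$. The point $\lambda$ is a weight of
$V_\lambda$, and every other weight is $\lambda$ minus a sum of positive roots.
\item[(b)] The character is $W$-invariant and determines the representation up
to isomorphism. It takes direct sums to sums and tensor products to products.
In particular $\chi(\pi \otimes \sigma) = \chi(\pi) + \chi(\sigma)$.
\item[(c)] (Weyl's character formula) For $\lambda \in C_\Z$ one has
$\ch V_\lambda = J(\lambda + \delta)/J(\delta)$, where
$J(x) = \sum_{w \in W} \sgn(w) e^{wx}$.
\end{enumerate}

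\begin{Def}
The {\it spectrum} $\Spec(\pi)$ is the set of $\lambda \in C_\Z$ such that
$V_\lambda$ is a summand of $\pi$. The {\it weight polytope} of $\pi$ is
$\Delta_W(\pi) = \conv(W \cdot \Spec(\pi))$.
\end{Def}

\begin{Prop} \label{prop-hull}
For every representation $\pi$ one has $\conv(\chi(\pi)) = \Delta_W(\pi)$.
\end{Prop}
\begin{proof}
The sets $\chi(\pi)$ and $W \cdot \Spec(\pi)$ are $W$-invariant, so it is enough
to compare their support functions at $\xi \in C$. By (a) and (b) the first set
contains the second. By (a), for each $\mu \in \chi(\pi)$ there is
$\lambda \in \Spec(\pi)$ with $(\xi, \mu) \leq (\xi, \lambda)$. So the support
functions agree.
\end{proof}

\begin{Prop}[Brauer] \label{prop-Brauer}
If $\lambda \in C_\Z$ and $\lambda + \chi(\pi) \subset C$, then
$$\Spec(\pi \otimes V_\lambda) = \lambda + \chi(\pi).$$
\end{Prop}
\begin{proof}
For each $w \in W$ we may write $\ch \pi = \sum_\mu m_\pi(\mu) e^{w\mu}$.
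Therefore
$$\ch \pi \cdot J(\lambda + \delta)
= \sum_{w \in W} \sgn(w) \sum_{\mu \in \chi(\pi)} m_\pi(\mu) e^{w(\lambda + \mu + \delta)}
= \sum_{\mu \in \chi(\pi)} m_\pi(\mu) J(\lambda + \mu + \delta).$$
Divide by $J(\delta)$. Since $\lambda$ and all the $\lambda + \mu$ lie in
$C_\Z$, formula (c) gives
$\ch(\pi \otimes V_\lambda) = \sum_{\mu \in \chi(\pi)} m_\pi(\mu) \ch V_{\lambda + \mu}$,
and the claim follows from (b).
\end{proof}

\section{Grothendieck semigroup of representations} \label{sec-main}
Tensor product distributes over direct sums, so $\Spec(\pi \otimes \sigma)$
depends only on $\Spec(\pi)$ and $\Spec(\sigma)$. Thus we have two commutative
semigroups:
\begin{itemize}
\item[-] $\cR_{\Spec}(G)$, the representations of $G$ under tensor product, two
of them being identified when their spectra are equal.
\item[-] $\cP_W$, the $W$-invariant integral polytopes in $\R^n$ under
Minkowski sum.
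\end{itemize}
In the first of these, $\pi_1 \sim \pi_2$ means that
$\Spec(\pi_1 \otimes \sigma) = \Spec(\pi_2 \otimes \sigma)$ for some
representation $\sigma$.

\begin{Th}[Main theorem] \label{th-main}
The map $\rho(\pi) = \Delta_W(\pi)$ is a homomorphism from $\cR_{\Spec}(G)$
onto $\cP_W$, and $\pi_1 \sim \pi_2$ if and only if
$\Delta_W(\pi_1) = \Delta_W(\pi_2)$. Thus $\rho$ induces an isomorphism
$\Gr(\cR_{\Spec}(G)) \cong \cP_W$.
\end{Th}
\begin{proof}
By (b) and Propositions \ref{prop-convex}(1) and \ref{prop-hull}, $\rho$ is a
homomorphism. It is onto: given $\Delta \in \cP_W$, a representation $\pi$ with
spectrum $\Delta_\Z \cap C$ has $W \cdot \Spec(\pi) = \Delta_\Z$, and hence has
weight polytope $\Delta$. By Proposition \ref{prop-convex}(2), analogous
representations have the same weight polytope.

For the converse, let $\Delta \in \cP_W$ have $r$ vertices. Choose
$\gamma \in \Z^n$ such that $\gamma + r\Delta$ and $\gamma + (r+1)\Delta$ are
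contained in $C$. Any large integer multiple of $2\delta$ will do. Put
$$\sigma = \bigoplus_{b \in (r\Delta)_\Z} V_{\gamma + b}.$$
Let $\pi$ be any representation with $\Delta_W(\pi) = \Delta$, so that
$\conv(\chi(\pi)) = \Delta$ by Proposition \ref{prop-hull}. For each
$b \in (r\Delta)_\Z$ we have
$\gamma + b + \chi(\pi) \subset \gamma + (r+1)\Delta \subset C$.
Applying Proposition \ref{prop-Brauer} to each summand of $\sigma$, and then
Proposition \ref{prop-pigeonhole} to $A = \chi(\pi)$, we get
$$\Spec(\pi \otimes \sigma) = \gamma + (r\Delta)_\Z + \chi(\pi)
= \gamma + ((r+1)\Delta)_\Z.$$
The last set does not depend on $\pi$. Hence all representations with weight
polytope $\Delta$ are analogous.
\end{proof}

\begin{Rem}
Let $G = \SL(2, \mathbb{C})$. The representations $\pi_1 = V_1$ and
$\pi_2 = V_0 \oplus V_1$ both have weight polytope $[-1, 1]$. With $r = 2$ and
$\gamma = 3$ we get $\sigma = V_1 \oplus \cdots \oplus V_5$, and both
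$\pi_i \otimes \sigma$ have spectrum $\{0, \ldots, 6\}$. No irreducible
$\sigma$ works here, since $V_k$ occurs in $\pi_2 \otimes V_k$ but not in
$\pi_1 \otimes V_k$.
\end{Rem}

\section{Moment polytopes and inclusion of spectra} \label{sec-moment}
The main theorem has a second formulation in \cite{KK}, in terms of the
{\it moment polytope} $\Delta_W^+(\pi) = \Delta_W(\pi) \cap C$. For completeness
we derive it as well. Put $\cP_W^+ = \{ \Delta \cap C \mid \Delta \in \cP_W \}$.

\begin{Lem} \label{lem-chamber}
For $\Delta_1, \Delta_2 \in \cP_W$ one has
$(\Delta_1 + \Delta_2) \cap C = (\Delta_1 \cap C) + (\Delta_2 \cap C)$.
\end{Lem}
\begin{proof}
The right side lies in the left side because $C$ is a convex cone. Let $x$
belong to the left side. Among the decompositions $x = x_1 + x_2$ with
$x_i \in \Delta_i$ choose one minimizing $|x_1|^2 + |x_2|^2$. Suppose that, say,
$(x_1, \alpha) < 0$ for a positive root $\alpha$. Then $(x_2, \alpha) > 0$,
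since $x \in C$. For small $\varepsilon > 0$ the points
$x_1 + \varepsilon\alpha$ and $x_2 - \varepsilon\alpha$ lie on the segments
joining $x_1$ and $x_2$ to their reflections in $\alpha^\perp$. So they belong
to $\Delta_1$ and $\Delta_2$ respectively. Their sum is $x$ and both norms have
decreased, a contradiction. Thus $x_1, x_2 \in C$.
\end{proof}

\begin{Th} \label{th-moment}
The set $\cP_W^+$ is a semigroup under Minkowski sum, and
$\pi \mapsto \Delta_W^+(\pi)$ induces an isomorphism
$\Gr(\cR_{\Spec}(G)) \cong \cP_W^+$.
\end{Th}
\begin{proof}
The map $\Delta \mapsto \Delta \cap C$ from $\cP_W$ onto $\cP_W^+$ is additive by
Lemma \ref{lem-chamber}. It is injective because
$\Delta = W \cdot (\Delta \cap C)$. Now apply Theorem \ref{th-main}.
\end{proof}

The derivation of Kazarnovskii's theorem in \cite[Section 8]{KK} depends on the
PRV theorem only through Theorem \ref{th-moment}, so it too becomes independent
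of that theorem.

Finally we pass from equality of polytopes to inclusion.

\begin{Cor} \label{cor-inclusion}
One has $\Delta_W(\pi_1) \subset \Delta_W(\pi_2)$ if and only if
$\Spec(\pi_1 \otimes \sigma) \subset \Spec(\pi_2 \otimes \sigma)$ for some
representation $\sigma$.
\end{Cor}
\begin{proof}
The first condition says that $\pi_1 \oplus \pi_2$ and $\pi_2$ have the same
weight polytope. The second says that they are analogous.
\end{proof}

For irreducible $\pi_1$ and $\pi_2$ the next statement is proved in
\cite[Section 2]{KLV} by means of the PRV theorem.

\begin{Cor}
If $\Delta_W(\pi_1) \subset \Delta_W(\pi_2)$, then there is a representation
$\tau$ such that
$\Spec(\pi_1^{\otimes k}) \subset \Spec(\pi_2^{\otimes k} \otimes \tau)$ for
all $k \geq 1$.
\end{Cor}
\begin{proof}
Take $\sigma$ from Corollary \ref{cor-inclusion}. Tensoring with a
representation preserves inclusion of spectra. Replacing the factors $\pi_1$ by
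$\pi_2$ one at a time, we obtain
$\Spec(\pi_1^{\otimes k} \otimes \sigma) \subset \Spec(\pi_2^{\otimes k} \otimes \sigma)$.
Now tensor with $\sigma^*$. Since $\tau = \sigma \otimes \sigma^*$ contains the
trivial representation, it has the required property.
\end{proof}

\end{document}
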